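# Normalization in Lie algebras: a closed formula and the sharp convergence threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Paul and Sauzin normalize $X_0+B$ in a complete filtered Lie algebra when $B=\sum B_n$ is a sum of eigenvectors of $\operatorname{ad}_{X_0}$. Their series are formal and their coefficients are defined by recursion. We strengthen their theorem in three ways. We give a closed formula that does not require eigenvectors. We solve their recursion on every word, however resonant, and show that the resulting normal form coefficients have the least possible exponential growth. Finally, in a Banach Lie algebra, we prove convergence whenever $\sum\|B_n\|$ is smaller than the smallest nonzero divisor, and we show that this threshold is optimal.

## 1. Known results

Let $\mathcal L=\mathcal L_{\ge0}\supset\mathcal L_{\ge1}\supset\cdots$ be a complete filtered Lie algebra over a field $\mathbf k$ of characteristic zero. Let $X_0\in\mathcal L$ and $D=\operatorname{ad}_{X_0}$.

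Suppose $B=\sum_{n\in\mathcal N}B_n$ is formally summable, with $B_n\in\mathcal L_{\ge1}$ and $DB_n=\lambda(n)B_n$. For a word $w=n_1\cdots n_r$ put
$$|w|=r,\qquad \lambda(w)=\sum_i\lambda(n_i),\qquad B_{[w]}=[B_{n_r},[\dots[B_{n_2},B_{n_1}]\dots]].$$
The word is *resonant* if $\lambda(w)=0$. A *mould* is a function $w\mapsto M^w\in\mathbf k$. Set
$$(M\times N)^w=\sum_{w=uv}M^uN^v,\qquad (\nabla_\lambda M)^w=\lambda(w)M^w,\qquad(\nabla_1M)^w=|w|M^w.$$
Let $I$ be the indicator of one-letter words. A mould is *alternal* if it vanishes on the empty word and on the shuffle product of any two nonempty words.

**Theorem (Paul–Sauzin [PS1, Theorems A and B]).** *For each alternal mould $A$ supported on resonant words (the gauge), there is a unique pair of alternal moulds $F,G$ such that $S=e^G$ satisfies*
$$\nabla_\lambda F=0,\qquad \nabla_\lambda S=I\times S-S\times F,\tag{1}$$
*and $S^{-1}\times\nabla_1S$ agrees with $A$ on resonant words. The elements*
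$$Z=\sum_w\frac{F^w}{|w|}B_{[w]},\qquad Y=\sum_w\frac{G^w}{|w|}B_{[w]}\tag{2}$$
*satisfy $e^{\operatorname{ad}_Y}(X_0+B)=X_0+Z$ and $DZ=0$.*

The moulds are computed by induction on $|w|$. Closed values of $S^w$ and $F^w$ are given in [PS1] only when no proper suffix of $w$ is resonant. The zero gauge $A=0$ goes back to Écalle and Vallet [EV], a preprint I know only through later accounts. The closest other results I know are the following.

**Formulas.**

- Novelli, Paul, Sauzin and Thibon [NPST] solve (1) by a Birkhoff decomposition, which is again computed recursively.
- Nikolaev [N] obtains a closed formula for the infinitesimal generator of the normalization from Kato's resolvent series, for semisimple $D$.
- Pommerening and DiVincenzo [PD] give explicit coefficients for the normalized eigenvector of a simple eigenvalue, indexed by the sequences of Bloch [Bl].
- Treschev [T] writes the Hamiltonian normal form as a sum over marked binary trees with signed Bernoulli weights. He assumes semisimplicity, uses another gauge, and does not consider convergence.

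**Estimates.**

- In Banach scales of Lie algebras, [PS2] gives remainder estimates at each finite order.
- For self-adjoint operators, Kato's theory [K] applies to perturbations smaller than half the spectral gap. Recent convergence results for the Schrieffer–Wolff series use about $1/34.8$ of the gap in operator norm [BFLVY], or $0.107$ of the gap in Hilbert–Schmidt norm [G].

These estimates concern other settings and norms, and Theorem 3 below does not contain them. I know of no earlier sharp threshold for this problem in general Banach Lie algebras.

## 2. New results

### A formula without eigenvectors

Call an endomorphism $D$ of a vector space $E$ *Fitting* if $E=\ker D^N\oplus\operatorname{im}D^N$ for some $N\ge1$. Let $\Pi$ and $Q=1-\Pi$ be the two projections. Let $a$ be the operator equal to $D^{-1}$ on $QE$ and to $0$ on $\Pi E$. As a formal Laurent series,
$$R(z)=(z-D)^{-1}=\sum_jR_jz^j,\qquad R_j=\begin{cases}D^{-j-1}\Pi,&j<0,\\-a^{j+1},&j\ge0.\end{cases}$$

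Our hypothesis is:

**(H)** $B$ lies in a closed $D$-stable subalgebra $\mathfrak h\subset\mathcal L_{\ge1}$ such that $D$ is Fitting on every $\mathfrak h_m=\mathfrak h/(\mathfrak h\cap\mathcal L_{\ge m})$.

The $R_j$ are compatible with the quotient maps. They therefore act on $\mathfrak h=\varprojlim\mathfrak h_m$ and preserve its filtration.

Hypothesis (H) holds in the setting of [PS1]: if $\mathfrak h$ is the closed subalgebra generated by the $B_n$, each $\mathfrak h_m$ is finite-dimensional. It also holds for all $X_0$ and all $B\in\mathcal L_{\ge1}$ when the spaces $\mathcal L_{\ge1}/\mathcal L_{\ge m}$ are finite-dimensional. This covers formal vector fields and Hamiltonians at any equilibrium, including those with Jordan blocks or with eigenvalues outside $\mathbf k$.

For $j\in\mathbb Z^r$ put
$$B\langle j\rangle=R_{j_1}\operatorname{ad}_BR_{j_2}\cdots\operatorname{ad}_BR_{j_r}B,\qquad c(j)=\prod_{\substack{1\le i\le r\\ j_1+\dots+j_i\ge0}}\Big(1-\frac1i\Big),$$
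and define
$$\boxed{\,Z_r=\frac1r\sum_{j_1+\dots+j_r=-1}c(j)\,B\langle j\rangle\,},\qquad W_r=-\sum_{j_1+\dots+j_r=0}B\langle j\rangle.\tag{3}$$
These sums are finite in each $\mathfrak h_m$ and lie in $\mathcal L_{\ge r}$.

For a nonempty sequence $m=(m_1,\dots,m_p)$ of positive integers, put
$$\pi(m)=\prod_{i=1}^p\frac1{m_1+\dots+m_i},\qquad W\{m\}=\frac1p[W_{m_1},[W_{m_2},\dots,W_{m_p}]\dots].$$
With juxtaposition denoting concatenation, define
$$Y=\sum_{q\ge1}\frac{(-1)^{q-1}}q\sum_{m^1,\dots,m^q}\pi(m^1)\cdots\pi(m^q)\,W\{m^1\cdots m^q\}.\tag{4}$$
Let $Y_r$ be the part of (4) in which the indices add up to $r$.

**Theorem 1.** *Under (H), $Z=\sum_rZ_r$ satisfies*
$$e^{\operatorname{ad}_Y}(X_0+B)=X_0+Z,\qquad \Pi Z=Z.$$
*Thus $D^nZ\to0$, and $DZ=0$ if $D\Pi=0$. In the setting of [PS1], $(Z,Y)$ is the pair (2) for the zero gauge.*

The existence of such normal forms is classical, and for semisimple $D$ the formula for $W_r$ is Nikolaev's. The new points are the product formula for $Z_r$ and the validity of (3) under (H) alone.

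One cannot require $DZ=0$ in general. For a counterexample, take $\mathcal L_{\ge1}$ abelian with basis $B,DB$, where $D^2B=0$.

### The moulds

For a word $w$ of length $r\ge1$, let $\sigma_i$ be the sum of $\lambda$ over its last $i$ letters, with $\sigma_0=0$. For $0\le p\le r$ put
$$\nu_p=\#\{1\le i\le p:\sigma_i=0\},$$
$$\mathcal K_p=\{k\in\mathbb N^p:\ k_1+\dots+k_p=p,\ \ k_i=0\iff\sigma_i=0\}.$$
Write $\nu=\nu_{r-1}$ and $\sigma^{-k}=\prod_{k_i>0}\sigma_i^{-k_i}$. Define
$$\gamma(k)=\prod_{i:\ k_1+\dots+k_i>i}\frac i{i+1},$$
$$f(k_1,\dots,k_{r-1})=\frac1r\sum_{\substack{0\le m\le r-1\\k_1+\dots+k_m=m}}\gamma(k_1,\dots,k_m)\,\gamma(k_{r-1},\dots,k_{m+1}).$$
Empty products equal $1$. Both $\gamma$ and $f$ take values in $(0,1]$.

**Theorem 2.** *Let $(F,S)$ be the zero gauge solution of (1).*

*(a) For every nonempty word,*
$$S^w=(-1)^{\nu_r}\sum_{k\in\mathcal K_r}\gamma(k)\,\sigma^{-k},\qquad F^w=\mathbf 1_{\sigma_r=0}\,(-1)^{\nu}\sum_{k\in\mathcal K_{r-1}}f(k)\,\sigma^{-k}.$$

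*(b) Let $\mathbf k=\mathbb C$ and $r\ge2$. If every nonzero $\sigma_i$ has modulus at least $\delta>0$, then*
$$|S^w|\le\binom{r-1}{\nu_r}\delta^{-r},\qquad |F^w|\le\binom{r-2}{\nu}\delta^{1-r}.$$

*(c) Let $w$ be resonant, and let $w^{(i)}$ be obtained by moving its last $i$ letters to the front. Every solution $(\tilde F,\tilde S)$ of (1), in any gauge, satisfies*
$$\sum_{0\le i<r,\ \sigma_i=0}\tilde F^{w^{(i)}}=(-1)^\nu\sum_{k\in\mathcal K_{r-1}}\sigma^{-k}.\tag{5}$$
*Over $\mathbb C$, if all $\sigma_i\ge0$, the zero gauge minimizes the sum of the moduli of the terms on the left. If $r\ge2$ and all $\sigma_i\in\{0,\delta\}$, then in every gauge some rotation satisfies*
$$|\tilde F^{w^{(i)}}|\ge\frac1{\nu+1}\binom{r-2}{\nu}\delta^{1-r}.$$

So no choice of gauge improves the bound on $F$ in (b) by more than the factor $\nu+1$. Taking $\nu\approx r/2$ shows that its exponential rate $2^r$ is optimal.

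For example, take a word with eigenvalues $(-1,1,-1,1)$. Then $\mathcal K_4$ consists of $(1,0,3,0)$, $(2,0,2,0)$ and $(3,0,1,0)$, so $S^w=\frac34+\frac38+\frac14=\frac{11}8$.

Part (a) makes every gauge explicit. By [PS1, Theorem B(ii)], the solution with gauge $A$ is $(K^{-1}\times F\times K,\ S\times K)$, where $\nabla_1K=K\times A$ and $K^\varnothing=1$. That is,
$$K^w=\sum_{w=u^1\cdots u^p}\pi(|u^1|,\dots,|u^p|)\,A^{u^1}\cdots A^{u^p},$$
summed over factorizations into nonempty words.

### Sharp convergence

Let $\mathfrak g$ be a complex Banach Lie algebra with $\|[x,y]\|\le\|x\|\|y\|$. Let $D$ be a closed, possibly unbounded, derivation whose domain is a subalgebra. For $y\in\operatorname{dom}D$, the rule $\operatorname{ad}_yX_0=-Dy$ makes $\operatorname{ad}_y$ a bounded operator on $\mathbb CX_0\oplus\mathfrak g$.

Let $B=\sum B_n$, with $DB_n=\lambda(n)B_n$ and $b=\sum\|B_n\|<\infty$. Suppose that $\delta_r>0$ and that
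$$|w|\le r,\quad \lambda(w)\ne0\quad\Longrightarrow\quad|\lambda(w)|\ge\delta_r.$$
Define $Z_r$ and $W_r$ by expanding (3) multilinearly in the $B_n$. Here $R_j$ acts on an eigenvector with eigenvalue $\mu$ as the coefficient of $z^j$ in $(z-\mu)^{-1}$.

**Theorem 3.** *(a) These expansions converge absolutely, and*
$$\|Z_r\|\le\frac{e^{2\sqrt{r-1}}}{r}\,\frac{b^r}{\delta_r^{r-1}},\qquad \|W_r\|\le e\,r^2\frac{b^r}{\delta_r^r},\qquad\|DW_r\|\le2e\,r^2\frac{b^r}{\delta_r^{r-1}}.$$

*(b) Suppose that all nonzero $\lambda(w)$ have modulus at least $\delta$, and that*
$$\sum_n\|B_n\|<\delta.$$
*Then $Z=\sum Z_r$ converges absolutely, and $W(t)=\sum t^{r-1}W_r$ converges in the graph norm of $D$ for $|t|\le1$. The solution of $\Psi'=\Psi\operatorname{ad}_{W(t)}$, $\Psi(0)=1$, satisfies*
$$\Psi(1)(X_0+B)=X_0+Z,\qquad DZ=0.$$

*(c) The threshold is optimal. For every $\varepsilon>0$ there is an example in $\mathfrak{sl}_2(\mathbb C)$ with $b<(1+\varepsilon)\delta$ in which $\sum Z_r$ diverges. There is another in which no automorphism maps $X_0+B$ into the centralizer of $X_0$.*

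Summing the bounds of Theorem 2 word by word gives only the threshold $\delta/2$. Reaching $\delta$ uses cancellations between different words of the same length.

For instance, let $\sum A_ne^{2\pi in\theta/T}$ be a periodic function with values in any Banach Lie algebra, and take $D=-d/d\theta$. Its zero gauge averaging series converges as soon as $T\sum\|A_n\|<2\pi$.

## 3. A product formula for Kato's transport

Let $D$ be Fitting on $E$, and let $V\in\mathcal A=\operatorname{End}E$. We work in $\mathcal A((z))[[t]]$. A prime denotes $\partial_t$, and $\operatorname{Res}$ is the coefficient of $z^{-1}$. Put
$$\mathcal R=(z-D-tV)^{-1}=\sum_{p\ge0}t^pR(VR)^p.$$
Suppose $\Psi\in1+t\mathcal A[[t]]$ and $\Phi\in t\mathcal A[[t]]$ satisfy
$$\Psi(D+tV)=(D+\Phi)\Psi,\qquad[\Phi,\Pi]=0.\tag{6}$$
The operator $D+\Phi$ is invertible on the $Q$-block. On the $\Pi$-block it is nilpotent modulo each power of $t$. Hence
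$$\Psi\mathcal R\Psi^{-1}=\sum_{j\ge0}z^{-j-1}(D+\Phi)^j\Pi-\sum_{j\ge0}z^j(D+\Phi)^{-j-1}Q.\tag{7}$$

**Proposition 4.** *Assume (6) and $\Pi\Psi'\Psi^{-1}\Pi=0$. Then*
$$\Pi\Psi=\sum_{r\ge1}t^{r-1}\sum_{j_1+\dots+j_r=-1}c(j)\,R_{j_1}VR_{j_2}\cdots VR_{j_r}.\tag{8}$$
*The series $\Psi^{-1}\Pi$ is given by the same sum with each operator product reversed. Moreover,*
$$\Pi\Phi'\Pi=(\Pi\Psi)\,V\,(\Psi^{-1}\Pi).\tag{9}$$

*Proof.* Put $\Xi=\Psi'\Psi^{-1}$ and $P=\operatorname{Res}\mathcal R$. By (7), $P=\Psi^{-1}\Pi\Psi$, so $P'=\Psi^{-1}[\Pi,\Xi]\Psi$. Since $\Pi\Xi\Pi=0$,
$$\Pi\Psi P'=\Pi\Xi\Psi=(\Pi\Psi)'.$$
Thus $\Pi\Psi$ is the unique formal solution of Kato's transport equation
$$u'=uP',\qquad u(0)=\Pi.\tag{10}$$

We now solve (10) in another way. For a Laurent series $T$, let $T_+$ be its part with nonnegative powers of $z$, and let $T_-=T-T_+$. Define
$$T_0=R,\qquad T_i=\Big(T_{i-1}-\frac1i(T_{i-1})_+\Big)VR,\qquad T=\sum_{i\ge0}t^iT_i,\qquad u=\operatorname{Res}T.$$
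Step $i$ multiplies a monomial by $1-1/i$ exactly when its degree in $z$ is nonnegative. So $u$ is the right side of (8).

Multiplying the recursion on the right by $z-D$ and summing gives
$$T(z-D-tV)=1-\int_0^tT_+V\,dt.\tag{11}$$
By (11), $T_-(z-D-tV)$ has no negative powers of $z$. It plainly has no positive powers, and its constant term is $u$. Therefore $T_-=u\mathcal R$.

Differentiating (11) gives $T'(z-D-tV)=TV-T_+V=T_-V$. Hence
$$T'=u\,\mathcal RV\mathcal R=u\,\mathcal R'.$$
Taking residues gives $u'=uP'$. Also $u(0)=\operatorname{Res}R=\Pi$. This proves (8).

Next, $v=\Psi^{-1}\Pi$ satisfies $P'v=-\Psi^{-1}\Xi\Pi=v'$. The same argument with all products reversed gives its formula.

Finally, differentiating $D+\Phi=\Psi(D+tV)\Psi^{-1}$ gives
$$\Phi'=\Psi V\Psi^{-1}+[\Xi,D+\Phi].$$
Multiplying by $\Pi$ on both sides removes the commutator and gives (9). ∎

## 4. Proof of Theorem 1

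In Steps 1–4, $\mathfrak g$ is any Lie algebra with a Fitting derivation $D$, and $B\in\mathfrak g$. We work in $(\mathbf kX_0\ltimes\mathfrak g)[[t]]$.

**Step 1: if $x\in\Pi\mathfrak g$, then $\operatorname{ad}_x$ commutes with $\Pi$.** Since $[D,\operatorname{ad}_x]=\operatorname{ad}_{Dx}$, a power of $[D,\cdot\,]$ kills $\operatorname{ad}_x$. It therefore kills the blocks $Q\operatorname{ad}_x\Pi$ and $\Pi\operatorname{ad}_xQ$. On each of these two spaces of off-diagonal blocks, $[D,\cdot\,]$ is the sum of an invertible operator and a nilpotent operator commuting with it. It is thus invertible there, and both blocks vanish.

By antisymmetry of the bracket, it follows that $\Pi\operatorname{ad}_y\Pi=0$ for $y\in Q\mathfrak g$.

**Step 2: a normalization.** Given $\Omega=\sum_{r\ge1}t^{r-1}\Omega_r$ with $\Omega_r\in Q\mathfrak g$, let $\Psi$ be the automorphism defined by $\Psi'=\operatorname{ad}_\Omega\Psi$ and $\Psi(0)=1$. Write
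$$\Psi(X_0+tB)=X_0+Z(t).\tag{12}$$
The coefficient of $t^r$ in $Z(t)$ is $-\frac1rD\Omega_r$ plus an element of $\mathfrak g$ determined by $B,\Omega_1,\dots,\Omega_{r-1}$. Since $D$ is bijective on $Q\mathfrak g$, exactly one such $\Omega$ gives $QZ(t)=0$. Fix this $\Omega$.

**Step 3: its coefficients.** By Step 1, Proposition 4 applies on $E=\mathfrak g$, with $V=\operatorname{ad}_B$ and $\Phi=\operatorname{ad}_{Z(t)}$. Differentiating (12) gives
$$\Psi B=Z'(t)+(D+\Phi)\Omega.$$
The two terms on the right lie in the ranges of $\Pi$ and $Q$ respectively. Using the coefficient of $z^0$ in (7), we obtain
$$Z'(t)=\Pi\Psi B,\qquad\Psi^{-1}\Omega=\Psi^{-1}(D+\Phi)^{-1}Q\Psi B=-[z^0]\,\mathcal RB.\tag{13}$$
By (8), the first identity says that $Z(t)=\sum t^rZ_r$. The second says that $\Psi^{-1}\Omega=W(t)=\sum t^{r-1}W_r$. In particular, $\Psi'=\Psi\operatorname{ad}_{W(t)}$.

**Step 4: the logarithm.** Regard the $W_r$ as free associative variables. The solution of $g'=gW(t)$, $g(0)=1$, is
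$$g=1+\sum_m t^{m_1+\dots+m_p}\,\pi(m)\,W_{m_1}\cdots W_{m_p}.$$
By Magnus's theorem [M], $Y(t)=\log g$ is a Lie series. It is the unique solution of
$$\frac{1-e^{-\operatorname{ad}_Y}}{\operatorname{ad}_Y}\,Y'=W,\qquad Y(0)=0.\tag{14}$$
The map $W_{m_1}\cdots W_{m_p}\mapsto W\{m\}$ fixes Lie elements, by the Dynkin–Specht–Wever theorem. Applying it to $\log g$ gives $Y(t)=\sum t^rY_r$. Substituting $\operatorname{ad}_{W_r}$ for the variables gives $\Psi=e^{\operatorname{ad}_{Y(t)}}$.

**Step 5: conclusion.** Take $\mathfrak g=\mathfrak h_m$. Then $Z(t)$, $Y(t)$ and $\Psi$ are polynomials in $t$, so we may set $t=1$. This proves the conjugacy modulo $\mathcal L_{\ge m}$ for every $m$, and hence in $\mathcal L$.

Now consider the setting of [PS1]. Let $\tilde Y(t)$ be given by (2) for $tB$ in the zero gauge, and put
$$\tilde\Omega=\frac{e^{\operatorname{ad}_{\tilde Y}}-1}{\operatorname{ad}_{\tilde Y}}\tilde Y'.$$
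By [PS1, §3.3], expansion as in (2) is a Lie anti-morphism on alternal moulds, and
$$S^{-1}\times\nabla_1S=\sum_{p\ge0}\frac{(-\operatorname{ad}_G)^p}{(p+1)!}\nabla_1G.$$
So $t\tilde\Omega$ is the expansion of $S^{-1}\times\nabla_1S$, which vanishes on resonant words. Thus $\Pi\tilde\Omega=0$. The uniqueness in Step 2 shows that $\tilde\Omega=\Omega$, so the automorphisms and the normal forms agree. Then $\tilde Y$ solves (14), so $\tilde Y=Y$. ∎

## 5. Proof of Theorem 2

Number the letters from the right: $w=x_r\cdots x_1$.

**(a)** To a mould $M$ associate the upper triangular matrix
$$\widehat M_{pq}=t^{q-p}M^{x_q\cdots x_{p+1}}\qquad(0\le p\le q\le r).$$
Put $D=\operatorname{diag}(-\sigma_0,\dots,-\sigma_r)$, and let $V$ have the entries $V_{p,p+1}=1$ and zeros elsewhere. The definitions give
$$\widehat{M\times N}=\widehat N\widehat M,\qquad\widehat{\nabla_\lambda M}=[D,\widehat M],\qquad\widehat{\nabla_1M}=t\widehat M',\qquad\widehat I=tV.\tag{15}$$
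So (1) implies (6) for $\Psi=\widehat S$ and $\Phi=\widehat F$. Here $\Pi$ projects onto the indices $i$ with $\sigma_i=0$.

The entries of $\Pi\,t\Psi'\Psi^{-1}\Pi$ are, up to powers of $t$, values of $S^{-1}\times\nabla_1S$ on resonant words. They vanish in the zero gauge, so Proposition 4 applies.

The matrix $R_{k-1}$ is diagonal. If $\sigma_i=0$, its $i$-th entry is $1$ for $k=0$ and zero otherwise. If $\sigma_i\ne0$, the entry is $(-1)^{k-1}\sigma_i^{-k}$ for $k\ge1$ and zero otherwise.

Take the $(0,r)$ entry of (8). Its nonzero terms have
$$j=(-1,k_1-1,\dots,k_r-1),\qquad k\in\mathcal K_r.$$
For these, $c(j)=\gamma(k)$, and the sign is $(-1)^{r-(r-\nu_r)}=(-1)^{\nu_r}$. This gives the formula for $S^w$.

If $\sigma_r\neq0$, then $F^w=0$ by (1). If $\sigma_r=0$, the $(0,r)$ entry of (9) reads
$$r\,t^{r-1}F^w=\sum_{m=0}^{r-1}(\Pi\Psi)_{0m}\,(\Psi^{-1}\Pi)_{m+1,r}.$$
The first factor is a sum over $k_1+\dots+k_m=m$ with weights $\gamma(k_1,\dots,k_m)$. By the reversed form of (8), the second is a sum over $k_{m+1}+\dots+k_{r-1}=r-1-m$ with weights $\gamma(k_{r-1},\dots,k_{m+1})$. Multiplying gives the formula for $F^w$.

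**(b)** For $p\ge1$, the elements of $\mathcal K_p$ correspond to compositions of $p$ into $p-\nu_p$ positive parts. So $\#\mathcal K_p=\binom{p-1}{\nu_p}$. Each term in the corresponding sum has modulus at most $\delta^{-p}$.

**(c)** Since $\sigma_r=0$, we may extend $x_i$ and $\sigma_i$ periodically. Use matrices indexed by $\mathbb Z/r$:
$$\widehat M_{pq}=\sum_{\ell\ge0,\ \ell\equiv q-p}t^\ell M^{x_{p+\ell}\cdots x_{p+1}}.$$
Let $D=\operatorname{diag}(-\sigma_p)$, and let $V$ be the cyclic shift. The identities (15) still hold. Hence (6) and (7) hold for the matrices $\Psi,\Phi$ of $\tilde S,\tilde F$. Since $D\Pi=0$, (7) gives
$$\operatorname{tr}(\Phi\Pi)=\operatorname{Res}\,(z\operatorname{tr}\mathcal R).$$

The coefficient of $t^r$ on the left is the left side of (5). To compute it on the right, put $\chi(z)=\prod_{i=0}^{r-1}(z+\sigma_i)^{-1}$. Then
$$\operatorname{tr}R(VR)^r=\chi(z)\sum_{i=0}^{r-1}\frac1{z+\sigma_i}=-\frac{d\chi}{dz}.$$
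The coefficient is therefore
$$\operatorname{Res}\Big(-z\frac{d\chi}{dz}\Big)=\operatorname{Res}\chi=[z^0]\prod_{i=1}^{r-1}\frac1{z+\sigma_i}=(-1)^\nu\sum_{k\in\mathcal K_{r-1}}\sigma^{-k}.$$
This proves (5).

The $\nu+1$ rotations in (5) have the same multiset of suffix sums. If these are nonnegative, part (a) gives $(-1)^\nu F^{w^{(i)}}\ge0$ for each rotation. So the zero gauge attains equality in the triangle inequality applied to (5), which proves minimality.

If all $\sigma_i\in\{0,\delta\}$, the right side of (5) has modulus $\binom{r-2}\nu\delta^{1-r}$. The lower bound follows. ∎

## 6. Proof of Theorem 3

Formula (13) expresses $W(t)$ through a resolvent. We may therefore estimate it using any normalization, in any gauge. We construct a convenient one by a norm-decreasing flow. The idea of normalizing by a flow comes from Wegner's flow equations [W] and Treschev's continuous averaging.

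**Lemma 5.** *Let $\mathfrak n$ be a finite-dimensional complex normed Lie algebra with a diagonalizable derivation $D$. Suppose that*
$$\|[x,y]\|\le\|x\|\|y\|,\qquad\|x\|=\|\Pi x\|+\|Qx\|,\qquad\|ax\|\le\|Qx\|.$$
*Let $C_0\in\mathfrak n$ have norm $s_0<1$. Then there are $C_\infty\in\ker D$, of norm $s_\infty\le s_0$, and an invertible operator $\Theta$ such that*
$$\Theta(D+\operatorname{ad}_{C_0})\Theta^{-1}=D+\operatorname{ad}_{C_\infty},\qquad\|\Theta^{\pm1}\|\le\frac{1-s_\infty}{1-s_0}.$$

*Proof.* In a real time variable $\tau$, solve
$$\dot C=-QC+[aC,C],\qquad\dot\Theta=\operatorname{ad}_{aC}\Theta,\qquad C(0)=C_0,\quad\Theta(0)=1.$$
Since $DaC=QC$, we have $\operatorname{ad}_{\dot C}=[\operatorname{ad}_{aC},D+\operatorname{ad}_C]$. So $\Theta(\tau)$ conjugates $D+\operatorname{ad}_{C_0}$ to $D+\operatorname{ad}_{C(\tau)}$.

Put $s=\|C\|$ and $q=\|QC\|$. For $0<h<1$,
$$\|C+h\dot C\|\le\|\Pi C\|+(1-h)q+hqs=s-hq(1-s).$$
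The function $s$ is locally Lipschitz, so $\dot s\le-q(1-s)$ almost everywhere. Hence $s$ is nonincreasing and the solution exists for all $\tau\ge0$. Writing $s_\infty=\lim s$, we get
$$\int_0^\infty q\,d\tau\le\int_0^\infty\frac{-\dot s}{1-s}\,d\tau=\log\frac{1-s_\infty}{1-s_0}.$$

Since $\|\dot C\|\le2q$, the path $C$ has a limit $C_\infty$. Integrability of $q$ forces $QC_\infty=0$. Since $\|\operatorname{ad}_{aC}\|\le q$, the operators $\Theta(\tau)^{\pm1}$ converge, and Gronwall's inequality bounds them by $\exp\int_0^\infty q$. ∎

**Proof of (a) for finite $\mathcal N$.** Fix $r$. The case $b=0$ is trivial. Both $Z_r$ and $W_r$ are homogeneous of degree $r$ in $B$, and they have degrees $1-r$ and $-r$ in $D$. So we may assume $b=\delta_r=1$.

Let $E_{\ell,\mu}\subset\mathfrak g$ be the span of the $B_{[w]}$ with $|w|=\ell$ and $\lambda(w)=\mu$. By the Jacobi identity, $[E_{\ell,\mu},E_{\ell',\mu'}]\subset E_{\ell+\ell',\mu+\mu'}$. Form the external direct sum
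$$\mathfrak n=\bigoplus_{1\le\ell\le r}\ \bigoplus_\mu E_{\ell,\mu}.$$
Give it the sum of the norms of the components, set brackets of degree greater than $r$ to zero, and let $D$ act on $E_{\ell,\mu}$ by $\mu$. Then $\mathfrak n$ satisfies the hypotheses of Lemma 5.

Regard $B$ as an element of degree one in $\mathfrak n$, so that $\|B\|\le1$. The summation map $\mathfrak n\to\mathfrak g$ has norm at most one. It sends the elements $Z_r$, $W_r$, $DW_r$ computed in $\mathfrak n$ to those computed in $\mathfrak g$. It therefore suffices to estimate them in $\mathfrak n$. There $\mathcal R$, $W(t)$, $\Psi(t)$ and $Z(t)$ are polynomials in $t$, so the identities
$$W(t)=-[z^0]\,\mathcal RB,\qquad \Psi'=\Psi\operatorname{ad}_{W(t)},\qquad Z'(t)=\Pi\Psi(t)B$$
of Section 4 hold for every complex $t$.

Fix $|t|<1$ and apply Lemma 5 to $C_0=tB$. The operator $D+\operatorname{ad}_{C_\infty}$ commutes with $\Pi$. It is nilpotent on $\Pi\mathfrak n$, because $\mathfrak n$ is nilpotent. On $Q\mathfrak n$ it has an inverse of norm at most $(1-s_\infty)^{-1}$, by the Neumann series. Conjugating the resolvent by $\Theta$ and taking the coefficient of $z^0$ gives
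$$W(t)=\Theta^{-1}(D+\operatorname{ad}_{C_\infty})^{-1}Q\,\Theta B.$$
Therefore
$$\|W(t)\|\le\frac{1-s_\infty}{(1-s_0)^2}\le\frac1{(1-|t|)^2}.\tag{16}$$
The same formula gives $DW(t)=\Theta^{-1}Q\Theta B-t[B,W(t)]$, so $\|DW(t)\|\le2(1-|t|)^{-2}$. Cauchy's estimate on $|t|=1-1/r$ yields $\|W_r\|\le er^2$ and $\|DW_r\|\le2er^2$. For $r=1$, evaluate at $t=0$.

Integrating $\Psi'=\Psi\operatorname{ad}_W$ along a ray and using (16), we find
$$\|Z'(t)\|=\|\Pi\Psi(t)B\|\le\exp\frac{|t|}{1-|t|}.$$
For $r\ge2$, apply Cauchy's estimate on $|t|=x/(1+x)$ with $x=\sqrt{r-1}$:
$$r\|Z_r\|\le(1+1/x)^{r-1}e^x\le e^{2\sqrt{r-1}}.$$
For $r=1$, we have $\|Z_1\|=\|\Pi B\|\le1$.

**Proof of (a) in general.** In the multilinear expansion of (3), only indices $j_i\ge-1$ contribute. So the coefficient of $B_{[w]}$ is bounded in terms of $r$ and $\delta_r$. This also holds for $DW_r$: when $\lambda(w)\ne0$, the factor $R_{j_1}$ supplies at least one power of $\lambda(w)^{-1}$.

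Since $\sum_{|w|=r}\|B_{[w]}\|\le b^r$, the three sums converge absolutely. They are the limits of the sums for finite subfamilies. As $D$ is closed, $W_r\in\operatorname{dom}D$ and $DZ_r=0$, and the estimates pass to the limit.

**Proof of (b).** By (a), the series $Z(t)$, $W(t)$ and $DW(t)$ converge for $|t|<\delta/b$. So $\Psi(t)$ is holomorphic on this disc, as a bounded operator on $\mathbb CX_0\oplus\mathfrak g$.

For finite $\mathcal N$, Section 4 applies to the Lie algebra generated by the $B_n$, on which $D$ is diagonalizable. It gives (12) as an identity of Taylor series. Each Taylor coefficient of this identity is a polynomial relation among $B$ and finitely many $W_\ell$, $DW_\ell$, $Z_\ell$. It therefore passes to the limit for general $\mathcal N$. Thus (12) holds on the whole disc, which contains $t=1$.

**Proof of (c).** Take a basis $h,e_+,e_-$ of $\mathfrak{sl}_2(\mathbb C)$ with $[h,e_\pm]=\pm e_\pm$ and $[e_+,e_-]=h$. The $\ell^1$ norm in this basis satisfies $\|[x,y]\|\le\|x\|\|y\|$. For $0<\eta<\varepsilon/2$ and $|\theta|\le1$, let
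$$X_0=h,\qquad B=\theta\,(-h+\eta e_++\eta e_-).$$
Then $\delta=1$ and $b\le1+2\eta<1+\varepsilon$.

The form $\kappa(\alpha h+\beta_+e_++\beta_-e_-)=\alpha^2+2\beta_+\beta_-$ is proportional to the Killing form, so automorphisms preserve it. We have
$$\kappa(X_0+B)=(1-\theta)^2+2\eta^2\theta^2.$$
This has simple zeros at $\theta_\pm=(1\pm i\sqrt2\,\eta)^{-1}$, and $|\theta_\pm|<1$.

For $\theta=\theta_+$, the element $X_0+B$ is nonzero and $\kappa$ vanishes on it. So no automorphism maps it into $\mathbb Ch$, the centralizer of $X_0$.

For $\theta=1$, apply Theorem 1 in $\mathfrak{sl}_2(\mathbb C)[[t]]$. Invariance of $\kappa$ gives
$$h+\sum_rt^rZ_r=\sqrt{(1-t)^2+2\eta^2t^2}\;h.$$
The radius of convergence is $|\theta_\pm|<1$, so $\sum Z_r$ diverges. ∎

**Remark.** Theorem 3(b) gives the normalizing automorphism as a time-ordered exponential. If $b<2\delta/3$, then $Y=\sum Y_r$ also converges, and $\Psi(1)=e^{\operatorname{ad}_Y}$.

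To see this, note that (16) passes to $\mathfrak g$ in the limit. It bounds the integral of $\|W\|$ along $[0,t]$ by $|t|b/(\delta-|t|b)$, which is less than $2$ on a closed disc of radius greater than one. This remains true for the Lie norm $\|y\|+\epsilon\|Dy\|$ when $\epsilon$ is small. In a Banach Lie algebra, the Magnus series is majorized by a universal power series in $\int\|W\|$ with radius $2.17\ldots$ (see [BCOR, §2.7] and [L]). Hence $Y(t)$ is holomorphic on that disc, which proves the claim. I do not claim that $2/3$ is optimal.
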